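\documentclass[a4paper]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\tphi}{\tilde\varphi}

\title{Linearized inverse scattering for topological waveguides:\\ two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the linearized inverse scattering problem for a two-dimensional Dirac operator with a linear domain wall. Bal, Wang and Wang showed that the scattering data determine a scalar potential uniquely and stably, and a Hermitian potential up to a gauge transformation. We give short, self-contained proofs of both theorems. For scalar potentials, the Hermite generating function turns the scattering map into multiplication by a Gaussian plus a rank-one term. This gives an explicit inverse and the optimal stability constants. For Hermitian potentials, a suitable choice of gauge lets us read off the unknown entries one at a time.
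\end{abstract}
\textbf{keywords:} topological insulators, Dirac operator, waveguide, inverse scattering, Hermite functions, light-cone gauge

\section{Introduction}

The interface between two insulators in different topological phases guides waves, and it carries more of them in one direction than in the other. The subject of this paper is the recovery of a perturbation of such a waveguide from the way it scatters the guided waves.

The model is the Dirac operator
\begin{equation}\label{eq:H}
 H=H_0+V(x,y),\qquad H_0=D_x\sigma_3-D_y\sigma_2+y\sigma_1,\qquad (x,y)\in\R^2,
\end{equation}
where $D_a=-i\partial_a$, $\sigma_{1,2,3}$ are the Pauli matrices and $\sigma_0=I_2$. The potential $V=\sum_{j=0}^3v_j\sigma_j$ is Hermitian and short-range in $x$. The mass term $y\sigma_1$ changes sign across the line $y=0$ and confines waves near it. The forward scattering theory is developed in \cite{Bal,CB}; see \cite{Drouot} for bent interfaces, and \cite{SY} for inverse scattering for Dirac equations arising in waveguide arrays.

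The inverse problem for \eqref{eq:H} was studied by Bal, Wang and Wang \cite{BWW}. Their main theorem \cite[Theorem 3.2]{BWW} states that, for scalar $V$ and at a fixed longitudinal frequency, the linearized scattering map is an isomorphism between two weighted $\ell^1$ spaces, with bounds uniform in the frequency and in the number of transverse modes. For general $V$, they show that the linearized data determine exactly $v_0$, $v_1$ and $\partial_xv_2+\partial_yv_3$ \cite[Theorem B.1]{BWW}. We reprove both statements in full. We are not aware of any proofs other than the original ones.

The original proof in the scalar case starts from a closed formula, stated without derivation, for a family of integrals of three Hermite functions. It converts the data into moments by a recurrence, treats the lowest truncation order separately, and identifies the moment matrix as the exponential of a shift. We replace these steps by one identity between two generating functions. If $A(z)$ and $B(z)$ are the power series built from the potential and from the data, that identity gives
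\[
 B=e^{-z^2/2}A+\ell(A),
\]
where $\ell(A)$ is a combination of two coefficients of $A$. The theorem can be read off from this equation. No triple integral is evaluated, and all truncation orders are handled together. The factor $e^{-z^2/2}$ is the exponential of the shift found in \cite{BWW}, the map from the potential to $A$ is a rescaled Bargmann transform \cite{Bargmann}, and the removal of $\ell$ is the usual rank-one inversion \cite{SM}.

In the Hermitian case, the original proof uses a Wronskian identity to eliminate $v_3$. The remaining unknowns are coupled, and several pages of recurrences and dispersion identities are needed to separate them. We use the same Wronskian identity to eliminate the lower diagonal entry $v_0-v_3$ of $V$ instead. This is the light-cone gauge of field theory; see, e.g., \cite{KS}. In that gauge there is no system to solve. What remains is the familiar fact that a function is determined by one column of its matrix in the Hermite basis; see, e.g., \cite[Appendix]{AT}.

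Section~\ref{sec:prelim} sets up the modes and the linearized data. Section~\ref{sec:main} proves the scalar theorem and its consequences, and Section~\ref{sec:conclu} concludes. Hermitian potentials are treated in Appendix~\ref{app:full}. No result of \cite{BWW} is used in the proofs.

\section{Forward and inverse scattering problem}\label{sec:prelim}

We keep the normalizations of \cite{BWW}, and write $\N=\{0,1,2,\dots\}$ and $\N^+=\N\setminus\{0\}$.

\paragraph{Spectral decomposition.}
The orthonormal Hermite functions $\varphi_n$ have the classical generating function
\begin{equation}\label{eq:gen}
 \sum_{n\ge0}\frac{t^n}{\sqrt{n!}}\,\varphi_n(y)=\pi^{-1/4}\,e^{-y^2/2+\sqrt2\,ty-t^2/2}.
\end{equation}
With $\fa=y+\partial_y$ and $\fa^*=y-\partial_y$, they satisfy $\fa\varphi_n=\sqrt{2n}\,\varphi_{n-1}$ and $\fa^*\varphi_{n-1}=\sqrt{2n}\,\varphi_n$. A wave $e^{i\xi_mx}\phi_m(y)$ with $\phi_m=(f_1,f_2)^T$ solves $(H_0-E)\psi=0$ when
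\begin{equation}\label{eq:ode}
 \fa f_2=(E-\xi_m)f_1,\qquad \fa^*f_1=(E+\xi_m)f_2 .
\end{equation}
At an energy $E\neq0$, each level $n\ge1$ with $2n<E^2$ carries two propagating modes $m=(n,\pm)$, also written $n\pm$:
\begin{equation}\label{eq:modes}
 \xi_m=\pm\sqrt{E^2-2n},\qquad
 \phi_m=\Big(\sqrt{\tfrac{E+\xi_m}{2E}}\,\varphi_{n-1},\ \ \sgn(E)\sqrt{\tfrac{E-\xi_m}{2E}}\,\varphi_n\Big)^T .
\end{equation}
Level $0$ carries the single mode $0-$, with $\xi_{0-}=-E$ and $\phi_{0-}=(0,\varphi_0)^T$.

\paragraph{Linearized scattering data.}
Let $\hat V(\xi,y)=\int e^{-i\xi x}V(x,y)\,dx$. The linearization of the scattering matrix at $V=0$ has the entries
\begin{equation}\label{eq:born}
 \hat S_{m,p}(E)=-\frac{i|E|}{\sqrt{|\xi_m\xi_p|}}\int\phi_m(y)^T\,\hat V(\xi_m-\xi_p,y)\,\phi_p(y)\,dy .
\end{equation}
This is the Born approximation, and we recall where it comes from. Let $\tilde\psi_m=|E/\xi_m|^{1/2}e^{i\xi_mx}\phi_m$, and let $(\cdot,\cdot)$ be the inner product in $y$, antilinear in its first argument. Then $(\tilde\psi_m,\sigma_3\tilde\psi_p)=\pm\delta_{mp}$, with the sign of the group velocity $\xi_m/E$. To first order, the wave scattered from $\tilde\psi_p$ is the outgoing solution $w$ of $(H_0-E)w=-V\tilde\psi_p$. The amplitude of $\tilde\psi_m$ in $w$ is $\hat S_{m,p}$ at the end of the guide toward which this mode travels, and zero at the other end. Since $H_0-D_x\sigma_3$ is symmetric in $y$, we have $\partial_x(\tilde\psi_m,\sigma_3w)=-i(\tilde\psi_m,V\tilde\psi_p)$. Integrating in $x$ gives \eqref{eq:born}. As in \cite{BWW}, we take \eqref{eq:born} as the linearized data whenever $m$ and $p$ propagate.

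\paragraph{Hermite expansion of the potential.}
The potential is expanded in the rescaled functions
\begin{equation}\label{eq:scaled}
 \tphi_k(y)=2^{1/2}\pi^{1/4}\varphi_k(\sqrt2\,y),\qquad \int\tphi_j\tphi_k\,dy=\sqrt{2\pi}\,\delta_{jk}.
\end{equation}
They span the space $\mathcal P$ of polynomials multiplied by $e^{-y^2}$, which contains every product $\varphi_n\varphi_q$. Any series $u=\sum_ku_k\tphi_k$ can be integrated term by term against $f\in\mathcal P$, because only finitely many terms contribute. Thus \eqref{eq:born} makes sense when the entries of $\hat V(\xi,\cdot)$ are arbitrary series of this kind, and no question of convergence arises.

\section{Main results}\label{sec:main}

We call a frequency $\xi\in\R$ \emph{admissible} if $\xi^2\notin\{0,2,4,\dots\}$.

\paragraph{Reconstruction of a scalar potential.}
Let $N\in\N^+\cup\{\infty\}$ and
\[
 V(x,y)=\sum_{k=0}^Nv_k(x)\,\tphi_k(y)\,\sigma_0 .
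\]
In this section, $v_k$ denotes the $k$-th Hermite coefficient of $V$. For admissible $\xi>0$, set $E_0=\sqrt{\xi^2/4+2}$, and for $s\ge1$ set $E_s=\xi/2+s/\xi$ and $\epsilon_s=\sgn(\xi^2-2s)$. The data selected in \cite{BWW} are
\begin{equation}\label{eq:data}
 \tilde S_0(\xi)=-\frac{\xi}{\sqrt2}\,\hat S_{1+,1-}(E_0),\qquad
 \tilde S_s(\xi)=-\Big|\frac{\xi^2}{2s}-1\Big|^{1/2}\hat S_{(s,\epsilon_s),0-}(E_s),\quad s\ge1 .
\end{equation}
Let $\mathcal V_N$ and $\mathcal S_N$ be the spaces of complex sequences $(a_s)_{s=0}^N$ for which the respective norms
\[
 \|a\|_{\mathcal V_N}=\sum_{s=0}^N\frac{|a_s|}{\sqrt{s!}},\qquad
 \|a\|_{\mathcal S_N}=\sum_{s=0}^N\frac{2^{s/2}|a_s|}{\sqrt{s!}}
\]
are finite.

\begin{theorem}[{\cite[Theorem 3.2]{BWW}}]\label{thm:scalar}
For every admissible $\xi>0$ and every $N\in\N^+\cup\{\infty\}$, the map $(\hat v_k(\xi))_{k=0}^N\mapsto(\tilde S_s(\xi))_{s=0}^N$ is a bijection from $\mathcal V_N$ onto $\mathcal S_N$, and
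\begin{equation}\label{eq:stab}
 C_1\|\hat v(\xi)\|_{\mathcal V_N}\le\|\tilde S(\xi)\|_{\mathcal S_N}\le C_2\|\hat v(\xi)\|_{\mathcal V_N}
\end{equation}
with constants $C_1,C_2>0$ independent of $\xi$ and $N$.
\end{theorem}

\begin{proof}
Put $u=\sum_k\hat v_k(\xi)\tphi_k$. For $s\ge1$, the two modes in \eqref{eq:data} have wavenumbers $\xi/2-s/\xi$ and $-E_s$, and $\phi_m^T\phi_p=\sqrt{s/(\xi E_s)}\,\varphi_0\varphi_s$. For $s=0$, they have wavenumbers $\pm\xi/2$, and $\phi_m^T\phi_p=(\varphi_0^2+\varphi_1^2)/(\sqrt2E_0)$. The wavenumbers always differ by $\xi$, and the constants in \eqref{eq:born} and \eqref{eq:data} cancel, leaving
\begin{equation}\label{eq:rows}
 -i\tilde S_s=\int u\,\big(\varphi_0\varphi_s+\delta_{s0}\,\varphi_1^2\big)\,dy .
\end{equation}

Let $\mathcal A_N$ be the algebra of power series with summable coefficients, truncated at degree $N$ if $N<\infty$. Its $\ell^1$ norm satisfies $\|FF'\|\le\|F\|\|F'\|$, and $G=e^{z^2/2}$ is invertible in it, with $\|G^{\pm1}\|\le\sqrt e$. We identify $\mathcal V_N$ and $\mathcal S_N$ isometrically with $\mathcal A_N$ through
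\[
 A=\sum_{k=0}^N\frac{z^k}{\sqrt{k!}}\,\hat v_k,\qquad
 B=-i\sum_{s=0}^N\frac{(\sqrt2z)^s}{\sqrt{s!}}\,\tilde S_s .
\]
Two applications of \eqref{eq:gen} give
\begin{equation}\label{eq:key}
 \sum_{s\ge0}\frac{(\sqrt2z)^s}{\sqrt{s!}}\,\varphi_0(y)\varphi_s(y)
 =\frac{e^{-(y-z)^2}}{\sqrt\pi}
 =\frac{e^{-z^2/2}}{\sqrt{2\pi}}\sum_{k\ge0}\frac{z^k}{\sqrt{k!}}\,\tphi_k(y).
\end{equation}
Also $\sqrt{2\pi}\,\varphi_1^2=2\sqrt2\,y^2e^{-y^2}=\frac12\tphi_0+\frac1{\sqrt2}\tphi_2$. Integrate both identities against $u$, one power of $z$ at a time. By \eqref{eq:scaled} and \eqref{eq:rows},
\begin{equation}\label{eq:master}
 B=G^{-1}A+\ell(A)\quad\text{in }\mathcal A_N,
\end{equation}
where $\ell(\sum_ka_kz^k)=\frac12a_0+a_2$, coefficients of degree above $N$ being zero.

Given any $B\in\mathcal A_N$, equation \eqref{eq:master} says that $A=G(B-c)$ for a constant $c$ with $c=\ell(GB)-c\,\ell(G)$. Since $\ell(G)>0$, it has exactly one solution,
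\begin{equation}\label{eq:inverse}
 A=G\Big(B-\frac{\ell(GB)}{1+\ell(G)}\Big).
\end{equation}
As $|\ell(F)|\le\|F\|$, formulas \eqref{eq:master} and \eqref{eq:inverse} give $\|B\|\le(1+\sqrt e)\|A\|$ and $\|A\|\le(e+\sqrt e)\|B\|$.
\end{proof}

For $N=\infty$, the map of Theorem~\ref{thm:scalar} is bounded, so it is the extension by continuity from finite sequences that is used in \cite{BWW}.

\begin{remark}[Optimal constants]
The norm of an operator on $\mathcal A_N$ is the supremum of the norms of the images of the monomials. For $N\ge2$, the map \eqref{eq:master} and its inverse act as follows, where $k\neq0,2$:
\[
\begin{array}{c|ccc}
 & 1 & z^2 & z^k\\ \hline
 \text{map} & G^{-1}+\frac12 & z^2G^{-1}+1 & z^kG^{-1}\\[2pt]
 \text{inverse} & \frac12G & (z^2-\frac12)G & z^kG
\end{array}
\]
For $N=1$ the map is $\operatorname{diag}(\frac32,1)$. The largest norms occur in the column of $z^2$ with $N=\infty$, and they equal $1+\sqrt e$ and $1+\frac12\sqrt e$. The best uniform constants in \eqref{eq:stab} are therefore $C_1=2/(2+\sqrt e)$ and $C_2=1+\sqrt e$. The constants obtained in \cite{BWW} are $\frac23e^{-1/2}$ and $2e^{1/2}$.
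\end{remark}

The two consequences drawn in \cite{BWW} follow as they do there, and we include the deductions for completeness. Write $\Lambda_s=\sqrt{E^2-2s}$.

\begin{corollary}[{\cite[Corollary 3.3]{BWW}}]
The quantity
\[
 2\sqrt2\int_{\sqrt2}^\infty E\,|\hat S_{1+,1-}(E)|\,dE
 +\sum_{s\ge1}\sum_\pm\frac{2^{s/2}}{\sqrt{s!}}\int_{\sqrt{2s}}^\infty
 \frac{\sqrt2\,(E\pm\Lambda_s)}{\sqrt{\Lambda_s(E\mp\Lambda_s)}}\,|\hat S_{s\pm,0-}(E)|\,dE
\]
lies between $C_1$ and $C_2$ times $\int_0^\infty\|\hat v(\xi)\|_{\mathcal V_\infty}\,d\xi$.
\end{corollary}

\begin{proof}
Integrate \eqref{eq:stab} over $\xi>0$. In the term $s=0$, substitute $\xi=2\Lambda_1$, so that $\xi\,d\xi=4E\,dE$. In a term $s\ge1$, substitute $\xi=E\pm\Lambda_s$ on the set where $\epsilon_s=\pm1$. There $|d\xi/dE|=\xi/\Lambda_s$ and $|\xi^2/(2s)-1|=2\Lambda_s/(E\mp\Lambda_s)$.
\end{proof}

\paragraph{Nonlinear reconstruction in finite dimension.}
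Let $N<\infty$ and $v_k=\sum_{j=0}^rv_{k,j}e_j$, with fixed real compactly supported functions $e_j$. The unknown is $v=(v_{k,j})\in\R^d$, where $d=(N+1)(r+1)$. Fix admissible frequencies $\xi_0,\dots,\xi_r>0$. Let $\mathcal S(v)\in\C^d$ collect the quantities \eqref{eq:data} for $s\le N$ at these frequencies, now formed with the exact scattering matrix minus the identity in place of $\hat S$.

\begin{corollary}[{\cite[Theorem 3.5]{BWW}}]
Suppose that $\mathcal S$ is $C^1$ near $0$ and that the matrix $(\hat e_j(\xi_l))_{l,j=0}^r$ is invertible. Then there is a real-linear map $P:\C^d\to\R^d$ such that $P\circ\mathcal S$ is a $C^1$ diffeomorphism near $0$. In particular, $|v-v'|\le C|\mathcal S(v)-\mathcal S(v')|$ for $v,v'$ near $0$.
\end{corollary}

\begin{proof}
The derivative $D\mathcal S(0)$ is the injective map $v\mapsto(\hat v_k(\xi_l))_{k,l}$ followed by the bijections of Theorem~\ref{thm:scalar}. Take for $P$ a real-linear left inverse of $D\mathcal S(0)$, and apply the inverse function theorem to $P\circ\mathcal S$.
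\end{proof}

\section{Conclusions}\label{sec:conclu}

The stable recovery of a scalar potential rests on \eqref{eq:key}: the mode products $\varphi_0\varphi_s$ and the basis functions $\tphi_k$ have the same generating function up to a Gaussian factor. The absence of a mode $0+$, which is the topological feature of the model, shows up only through the rank-one term $\ell$. For the Klein--Gordon waveguide of \cite[Appendix A]{BWW}, where this mode is present, the same proof applies with $\ell=0$. For matrix potentials the asymmetry is useful: the mode $0-$ has only one nonzero component, and the appendix uses it to isolate single entries of $V$.

\appendix

\section{General Hermitian potentials: uniqueness modulo gauge}\label{app:full}

We return to $V=\sum_{j=0}^3v_j\sigma_j$. Conjugating $H$ by $e^{i\theta}$ adds $V_\theta=(\partial_x\theta)\sigma_3-(\partial_y\theta)\sigma_2$ to the potential, and the next theorem shows that this is the only ambiguity at a fixed frequency.

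Each $\hat v_j(\xi,\cdot)$ may be an arbitrary series in the $\tphi_k$, that is, an arbitrary linear functional on $\mathcal P$. Derivatives in $y$ are denoted by primes and defined by $\int u'f=-\int uf'$ for $f\in\mathcal P$. This covers the Hermite sums of \cite{BWW}. It also covers all tempered distributions, since these are determined by their Hermite coefficients.

\begin{theorem}[{\cite[Theorem B.1]{BWW}}]\label{thm:full}
Let $\xi\in\R$ be admissible. The data $\hat S_{m,p}(E)$ with $\xi_m-\xi_p=\xi$ all vanish if and only if, at the frequency $\xi$,
\begin{equation}\label{eq:kernel}
 \hat v_0=0,\qquad \hat v_1=0,\qquad i\xi\hat v_2+\hat v_3'=0 .
\end{equation}
By linearity, these data determine the Fourier transforms of $v_0$, $v_1$ and $\partial_xv_2+\partial_yv_3$ at $\xi$, and nothing more.
\end{theorem}

\begin{proof}
Write $\hat V(\xi,\cdot)=(W_{ij})_{i,j=1}^2$. Let $\phi_m=(f_1,f_2)^T$ and $\phi_p=(g_1,g_2)^T$ be modes at the same energy with $\xi_m-\xi_p=\xi$. By \eqref{eq:ode},
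\begin{equation}\label{eq:wronskian}
 (f_1g_2-f_2g_1)'=\xi\,(f_1g_1-f_2g_2).
\end{equation}
Use this to eliminate $f_2g_2$, and integrate by parts:
\begin{equation}\label{eq:cone}
 \int\phi_m^TW\phi_p\,dy=\int\big(a\,f_1g_1+b\,f_1g_2+c\,f_2g_1\big)\,dy,
\end{equation}
where $a=W_{11}+W_{22}$, $b=W_{12}+W_{22}'/\xi$ and $c=W_{21}-W_{22}'/\xi$. Since
\[
 a=2\hat v_0,\qquad b+c=2\hat v_1,\qquad \xi(c-b)=2\,(i\xi\hat v_2+\hat v_3'-\hat v_0'),
\]
condition \eqref{eq:kernel} is equivalent to $a=b=c=0$. It therefore implies that the data vanish.

Conversely, suppose that the data vanish. Every pair of levels $(n,q)\ne(0,0)$ occurs among them. Indeed, the numbers $\xi_m=\frac{q-n}\xi+\frac\xi2$ and $\xi_p=\frac{q-n}\xi-\frac\xi2$ are nonzero and satisfy $\xi_m^2+2n=\xi_p^2+2q$. Call this common value $E^2$, and choose the sign of $E$ so that the mode of level $0$, if there is one, has wavenumber $-E$.

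The upper component of a mode of level $n$ is a nonzero multiple of $\varphi_{n-1}$ if $n\ge1$, and is zero if $n=0$. The products $\varphi_0\varphi_s$, $s\in\N$, span $\mathcal P$, since their polynomial factors have every degree. We apply \eqref{eq:cone} three times, for all $s\in\N$:
\begin{itemize}
 \item the levels $(s+1,0)$ give $\int b\,\varphi_0\varphi_s=0$, so $b=0$;
 \item the levels $(0,s+1)$ give $\int c\,\varphi_0\varphi_s=0$, so $c=0$;
 \item the levels $(s+1,1)$ then give $\int a\,\varphi_0\varphi_s=0$, so $a=0$. \qedhere
\end{itemize}
\end{proof}

\begin{remark}
Condition \eqref{eq:kernel} says that $\hat V=i\xi\hat\theta\,\sigma_3-\hat\theta'\sigma_2$ with $\hat\theta=\hat v_3/(i\xi)$, so the kernel at frequency $\xi$ consists of the pure gauges. The passage from $W$ to $\left(\begin{smallmatrix}a&b\\c&0\end{smallmatrix}\right)$ in \eqref{eq:cone} is the gauge transformation with $i\xi\hat\theta=W_{22}$.

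For smooth compactly supported $V$, the conclusion is also global. If all the data vanish, then \eqref{eq:kernel} holds for every $\xi$ by continuity. Hence $v_0=v_1=0$, and the form $v_3\,dx-v_2\,dy$ is closed. It has a real primitive $\theta$, which is constant outside a large disc and may be taken to vanish there. Thus $V=V_\theta$ with $\theta\in C_c^\infty(\R^2;\R)$.
\end{remark}

\end{document}
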